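\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Batchelor and Stewartson Flows between Two Rotating Disks at Large Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady flow of a viscous fluid between two coaxial disks at large Reynolds number. Batchelor predicted in 1951 that the fluid outside the boundary layers rotates as a rigid body. Stewartson predicted in 1953 that, if one disk is at rest, it does not rotate at all. We prove that both flows exist. Batchelor's flow is constructed for every ratio of co-rotation, including the case of a disk at rest, and Stewartson's flow is constructed in that case. These exact Navier-Stokes solutions are steady states of the one-dimensional model of Hou and Li, with no-slip boundary conditions. The cancellation between convection and stretching in that model forces each boundary layer of Batchelor's flow to trace a convex spiral. From this geometry we determine the sign of the axial flux through every such layer, which allows us to match the two layers without any smallness or nondegeneracy assumption.
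\end{abstract}

\section{Introduction.}

The flow between two infinite rotating disks is one of the oldest test problems for the Navier-Stokes equations at small viscosity. Batchelor \cite{Ba} argued that when the disks turn in the same sense, or one of them is at rest, each disk carries a boundary layer and the core between them rotates rigidly at an intermediate rate. Stewartson \cite{St} argued that when one disk is at rest, only the other carries a layer and the core has no rotation. Computations later found solutions of both kinds \cite{MCS,ZD}. To our knowledge, neither has been proved to exist when one disk is at rest, and Batchelor's flow has not been constructed for general ratios of co-rotation. The layers are strongly nonlinear and not explicit, so one cannot simply linearize about them.

In this paper, we construct both flows. Let $L^2$ be the Reynolds number, so that the gap is $0\le z\le L$ in boundary layer units. Let the disks at $z=0$ and $z=L$ have angular velocities $s\in[0,1)$ and $1$. Write the radial, angular and axial velocities as $rv(z)$, $ru(z)$ and $w(z)$. For every such $s$ and all large $L$, we obtain a solution with
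\[
|u-\gamma|+|v|+|w-w_c|\le Ce^{-\kappa\min(z,L-z)},\qquad s<\gamma<1,\quad w_c>0,
\]
where $\gamma$ stays away from $s$ and $1$ as $L\to\infty$ (Theorem 2). This is Batchelor's flow. For $s=0$ and all large $L$, we obtain a second solution with
\[
|u|\le Ce^{-\kappa(L-z)}
\]
(Theorem 3). This is Stewartson's flow. Thus both predictions are correct.

Our starting point is the work of Hou and Li \cite{HL}. They studied the time-dependent equations for $(u,v,w)$ with periodic boundary conditions. They observed that, after one differentiation, convection cancels part of the stretching and $u_z^2+v_z^2$ obeys a maximum principle. In complex form, the same cancellation gives a second monotone quantity. Together, the two show that in a layer with nonnegative swirl the curve $v+iu$ is a convex spiral, traversed with decreasing speed.

The main step is to prove that a layer pumps fluid away from the disk whenever the disk is slower than the core (Theorem 1). We control the first half turn of the spiral by comparison with a parabola, and all later turns by a convex function of $(v,u)$. The argument applies to every layer with nonnegative swirl, so a degree argument can then do the matching.

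The problem has a long mathematical history, surveyed in \cite{Pa,ZD}. Hastings \cite{Has} and Elcrat \cite{El} proved existence at small Reynolds numbers. McLeod and Parter \cite{MP74} constructed a flow of Stewartson type for exact counter-rotation, $s=-1$. They also showed that the swirl between co-rotating disks cannot be monotone at large Reynolds numbers \cite{MP77}. Kreiss and Parter analyzed the possible limits of families of solutions \cite{KP81}, and constructed large amplitude cellular solutions with sign-changing swirl \cite{KP83}. For a single disk, see McLeod \cite{Mc69,Mc71} and Hartman \cite{Har}. The steady form of the maximum principle goes back to McLeod's work, and we claim no novelty for the identities (\ref{EZ})-(\ref{m}) below. Recent work on the Hou-Li model has concerned blowup when its convection is weakened \cite{HW,HQW}.

Section 2 derives the boundary value problem, and Section 3 collects its monotonicity properties. The boundary layers are analyzed in Section 4. Sections 5 and 6 contain the two constructions. Two computations are deferred to the appendices.

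\section{Derivation of the 1D Model}

Let the disks be a distance $h$ apart and rotate with angular velocities $s\Omega$ and $\Omega$. We measure time in units of $1/\Omega$ and length in units of $\sqrt{\nu/\Omega}$, and put $L=h\sqrt{\Omega/\nu}$. Following von K\'arm\'an \cite{Ka}, we set
\[
{\bf u}=rv(z)e_r+ru(z)e_\theta+w(z)e_z,\qquad p=\tfrac12cr^2+w'-\tfrac12w^2,
\]
where $c$ is an unknown constant. This is an exact steady solution of the 3D Navier-Stokes equations if and only if
\begin{equation}\label{ode}
u''=wu'+2uv,\qquad v''=wv'+v^2-u^2+c,\qquad w'=-2v.
\end{equation}
The no-slip condition becomes
\begin{equation}\label{bc}
v=w=0\ \mbox{ at } z=0,L,\qquad u(0)=s,\quad u(L)=1.
\end{equation}
System (\ref{ode}) is the steady Hou-Li model, with $w=2\tilde\psi$ in their notation. Its solutions are real analytic. Put
\[
W=v+iu,\qquad Z=W',\qquad N=W^2+c,\qquad E(z)=\exp\Big(-\int_0^zw\Big).
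\]
The first two equations in (\ref{ode}) then read
\begin{equation}\label{cx}
Z'=wZ+N.
\end{equation}
The system is invariant under the reflection $z\to L-z$, $w\to-w$, and under the scaling $(z,W,w,c)\to(\lambda z,W/\lambda^2,w/\lambda,c/\lambda^4)$.

\section{Properties of the Model Equation}

\subsection{The monotone quantities}

When we differentiate (\ref{cx}), convection contributes $w'Z=-2vZ$ and stretching contributes $2WZ$. The terms in $v$ cancel, as in \cite{HL}, and we are left with $Z''=wZ'+2iuZ$. In real form,
\begin{equation}\label{EZ}
(Eu'')'=2Euv',\qquad (Ev'')'=-2Euu'.
\end{equation}
Let $\Phi=|Z|^2$ and $K={\rm Im}(\bar ZZ')$. Multiplying the equation for $Z$ by $E\bar Z$, we get
\begin{equation}\label{mono}
(E\Phi')'=2E|Z'|^2,\qquad (EK)'=2Eu\Phi.
\end{equation}
The first identity is the maximum principle: $\Phi$ has no strict interior maximum. The second controls the turning of the curve $W$, since $(\arg Z)'=K/\Phi$. Where $u>0$, direct calculation from (\ref{ode}) also gives
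\begin{eqnarray}
&&K=2uvv'+u'(u^2-v^2-c)=u^2G',\qquad G=\frac{|W|^2+c}{u},\label{K}\\
&&m'=-\frac{2u'^2}{u^3},\qquad m=\frac wu+\frac{u'}{u^2}.\label{m}
\end{eqnarray}

The quantity $m$ will bound the axial flux from above. For a lower bound we need another function. Suppose that $c=1$ and $u>0$. Then $G\ge2$, and we define $x\ge1$, $\rho$ and $H$ by
\[
x+\frac1x=G,\qquad \rho=\frac{x(x-2)}{u},\qquad H=\rho'-w\rho=\frac{(E\rho)'}{E}.
\]
Note that $x\ge\max(u,1/u)$, with equality when $v=0$.

\vspace{0.2in}\noindent
{\bf Lemma 1.} {\it $H$ is nondecreasing. At a point where $v=0$,
\begin{equation}\label{Haxis}
H=u'+w(2-u)\ \mbox{ if } u\ge1,\qquad H=u'\,\frac{4u-3}{u^4}\ \mbox{ if } u\le1\mbox{ and } w=0.
\end{equation}}

\noindent
{\bf Proof.} Regard $\rho$ as a function of $(v,u)$, and $N$ as the vector $(v^2-u^2+1,2uv)$. We have $N\cdot\nabla G=0$, and hence $N\cdot\nabla\rho=-2v\rho$. By (\ref{cx}), it follows that $H'=\nabla^2\rho(Z,Z)$. We show in Appendix A that $\rho$ is $C^2$ and convex. Finally, $\rho$ is even in $v$. On $v=0$ it equals $u-2$ for $u\ge1$ and $u^{-3}-2u^{-2}$ for $u\le1$. This gives (\ref{Haxis}).

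\subsection{The rigid core}

{\bf Lemma 2.} {\it Let $0<\gamma_1\le M$. There are $C,\kappa>0$ with the following property. If a solution of (\ref{ode}) on $[0,L]$, $L\ge1$, satisfies $u\ge0$, $|w|+|Z|\le M$, and $c=\gamma^2$ with $\gamma_1\le\gamma\le M$, then
\begin{equation}\label{core}
|Z|+|W-i\gamma|+|w-w(L/2)|\le Ce^{-\kappa\min(z,L-z)}.
\end{equation}}

\noindent
{\bf Proof.} The bounds on $w$ and $w''=-2v'$ give a bound on $v$. Integrating the $v$-equation over unit intervals then bounds $u$. So all derivatives of the solution are bounded.

First consider such a solution on the whole line. By (\ref{mono}), $\Phi$ changes monotonicity at most once, so $\Phi'$ is integrable. Integrating $\Phi''-w\Phi'=2|Z'|^2$ gives $Z'\in L^2$, and thus $Z'\to0$ at $\pm\infty$. Since $W$ is bounded, $Z\to0$ as well. The maximum principle yields $Z\equiv0$. Hence $W\equiv i\gamma$ and $w$ is constant.

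We claim that there is an $R$ such that
\[
|Z(z)|\le\tfrac12\max_{[z-R,z+R]}|Z|\quad\mbox{whenever } [z-R,z+R]\subset[0,L].
\]
Otherwise, take counterexamples with $R\to\infty$, translate $z$ to $0$, and divide $Z$ by the maximum. By the previous paragraph, a subsequence converges to a nonzero bounded solution of $Z''=w_0Z'+2i\gamma Z$ on the line, with constant coefficients. This is impossible, because $\lambda^2-w_0\lambda=2i\gamma$ has no root on the imaginary axis.

Iterating the claim gives the decay of $Z$. The linear equation for $Z$ gives the decay of $Z'$. Finally, $\gamma|W-i\gamma|\le|N|=|Z'-wZ|$ and $w'=-2v$. This proves Lemma 2.

\section{The Boundary Layers}

A {\it layer} with wall rate $\sigma\ge0$ and core rate $\gamma>0$ is a solution of (\ref{ode}) on $[0,\infty)$ with $c=\gamma^2$, such that
\[
v(0)=w(0)=0,\qquad u(0)=\sigma,\qquad u\ge0,
\]
and $W-i\gamma$ and $Z$ decay exponentially. Its {\it flux} is $w_\infty=\lim_{z\to\infty}w$. The equation for $u$ is linear, so $u>0$ for $z>0$.

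\vspace{0.2in}\noindent
{\bf Theorem 1.} {\it There are absolute constants $C,\kappa_0>0$ such that every layer has the following properties.

(a) The flux $w_\infty$ has the same sign as $\gamma-\sigma$, and vanishes if $\gamma=\sigma$.

(b) If $\sigma\le\gamma$, then $|w|\le C\gamma^{1/2}$ and $|Z|\le C\gamma^{3/2}$.

(c) If $\sigma=1>\gamma$, then $|Z|\le C$ and $|w|\le C\gamma^{-10}$. If in addition $\gamma\le\kappa_0$, then $w_\infty\le-\kappa_0$.}

\vspace{0.2in}\noindent
{\bf Proof.} If $Z\equiv0$, then $\sigma=\gamma$ and $w\equiv0$. Otherwise, $E\Phi'$ and $EK$ are strictly increasing by (\ref{mono}). Since $\Phi\to0$ and $G$ tends to its minimum value $2\gamma$, we must have
\begin{equation}\label{spiral}
\Phi'<0,\qquad K<0\qquad\mbox{on }[0,\infty).
\end{equation}
At the wall, $Z'=\gamma^2-\sigma^2$. So (\ref{spiral}) says that
\[
v'(0)(\gamma^2-\sigma^2)<0<u'(0)(\gamma^2-\sigma^2).
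\]
In particular, $\sigma\ne\gamma$.

The angle $\theta=\arg Z$ is decreasing. The coefficients of the equation for $Z$ converge exponentially, so $Z'/Z$ tends to a root of $\lambda^2-w_\infty\lambda=2i\gamma$. This root is not real, and thus $\theta\to-\infty$. Moreover, (\ref{K}) and (\ref{spiral}) give, for $z>0$,
\begin{equation}\label{rules}
vv'<0\ \mbox{ where } u'=0,\qquad u'(u^2-\gamma^2)<0\ \mbox{ where } v=0.
\end{equation}

Suppose that $\sigma<\gamma$, so that $\theta(0)\in(\pi/2,\pi)$. Define $z_1<z_2$ by $\theta(z_1)=\pi/2$ and $\theta(z_2)=0$. The function $v$ decreases on $(0,z_1)$, increases while $|\theta|<\pi/2$, and decreases while $-\pi<\theta<-\pi/2$. By (\ref{rules}), it is negative at $\theta=0$ and positive at $\theta=-\pi$. So its first positive zero $z_3$ has $\theta(z_3)\in(-\pi/2,0)$, and $u(z_3)>\gamma$.

If $\sigma>\gamma$, the same argument applies with all angles shifted by $-\pi$. Then $v>0$ up to its first positive zero, and $u<\gamma$ at that zero.

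We treat the two cases separately.

\vspace{0.1in}\noindent
{\bf Part I. The disk is faster than the core.}
\vspace{0.1in}

By scaling, let $\sigma=1>\gamma$. Since $m\le m(0)=u'(0)<0$, we have $w_\infty=\gamma m(\infty)<0$.

Next, $G\le G(0)\le2$. This gives
\[
|W|\le2,\qquad v^2\le2u,\qquad u\ge\gamma^2/2,\qquad |w|\le4z.
\]
Integrating $(EZ)'=EN$ and then $W'=Z$ over $[0,1]$, we obtain $|Z(0)|\le C$. Hence $|Z|\le C$. By (\ref{mono}) and (\ref{spiral}),
\begin{equation}\label{int}
\int_0^\infty E\big(|Z'|^2+u\Phi\big)\,dz\le C.
\end{equation}
Also $(\log(u/E))'=um<0$, so $E\ge u$. Now (\ref{m}) and (\ref{int}) give $|m|\le C\gamma^{-10}$. The same bound follows for $w=um-u'/u$.

It remains to show that every sequence of layers with $\gamma\to0$ has a subsequence along which $w_\infty$ stays below a negative constant. Pass to a locally uniform limit. It solves (\ref{ode}) with $c=0$ and $u(0)=1$, so it has $u>0$. Since $u<\gamma$ at the first positive zero of $v$, these zeros tend to infinity. Thus the limit has $v\ge0$. It also has $v''(0)=-1$. Therefore it satisfies $w\le-2\kappa$ on $[1,\infty)$ for some $\kappa>0$.

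We have $v^2\le|N|\le|Z'|+|w||Z|$, and hence $v^6\le8|Z'|^2+4w^2u\Phi$. By (\ref{int}),
\[
\int_0^\infty \frac{Ev^6}{1+z^2}\,dz\le C.
\]
Fix a large $b$. Far enough along the sequence, $w\le-3\kappa/2$ on $[1,b]$. On any interval $[b,b']$ where $w\le-\kappa$, we have $E\ge e^{\kappa(z-1)}/2$. The H\"older inequality then gives
\[
\int_b^{b'}|v|\,dz\le C\Big(\int_b^\infty\big((1+z^2)e^{-\kappa(z-1)}\big)^{1/5}dz\Big)^{5/6}<\frac\kappa8,
\]
if $b$ was chosen large enough. So $w$ never returns to $-\kappa$, and $w_\infty\le-\kappa$.

\vspace{0.1in}\noindent
{\bf Part II. The disk is slower than the core.}
\vspace{0.1in}

By scaling, let $\gamma=1>\sigma$. On $[0,z_3]$ put $V=-v$, and let
\[
V_*=V(z_1)=\max V,\qquad U=u(z_3)>1.
\]
Note that $w>0$ on $(0,z_3]$.

\vspace{0.1in}\noindent
{\bf Estimate for the first half turn.}

By (\ref{EZ}), $Eu''$ decreases from $0$ on $(0,z_1)$ and increases on $(z_1,z_3)$. Also $u''=wu'<0$ at $z_3$. Hence $u''<0$ on $(0,z_3]$. It follows that $k=w/u$ is increasing there, since $k'=-u''/u^2$.

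On $[z_2,z_3]$ we have $u'u''\ge0$ and $v'>0$, so $\Phi'<0$ forces $v''<0$. On $[0,z_2]$, $Ev''$ is decreasing and has one zero $z_0$. For $0<z<z_0$,
\[
E(z)v''(z)=\int_z^{z_0}\frac{2u'}{k}\,Ew\,d\zeta\le\frac{2u'(z)}{k(z)}E(z).
\]
Thus $v'''=wv''-2uu'\le0$ on $(0,z_0)$. We conclude that
\begin{equation}\label{curv}
v''\le1\quad\mbox{and}\quad V'^2\le2(V_*-V)\qquad\mbox{on }[0,z_3].
\end{equation}

Write $V=V_*(1-\eta^2)$, where $\eta$ increases from $-1$ to $1$ on $[0,z_3]$. Put $\ell=\sqrt{2V_*}$. Then (\ref{curv}) says that $dz\ge\ell\,d\eta$. Integrating $w'=2V$ gives
\begin{equation}\label{wlow}
w\ge2V_*\ell\Big(\frac23+\eta-\frac{\eta^3}{3}\Big),\qquad w(z_3)^2\ge\frac{128}{9}V_*^3.
\end{equation}

By (\ref{K}), $u^2<1+V^2$ at $z_1$. The reverse inequality holds at $z_3$. Let $z_h\in(z_1,z_3)$ be the first point where $u^2=1+V^2$, and put $q=V(z_h)$. Then $x(z_h)=q+\sqrt{1+q^2}$. For $0\le\eta\le1$ we have
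\[
\int_\eta^1\Big(\frac23+\zeta-\frac{\zeta^3}3\Big)d\zeta-(1-\eta^2)^2=\frac{1-\eta}{12}\big(1-7\eta+11\eta^2+11\eta^3\big)\ge0.
\]
The last inequality is clear for $\eta\le1/7$. For $\eta\ge1/7$, the cubic is at least $1-7\eta+\frac{88}{7}\eta^2>0$. Therefore
\begin{equation}\label{Re}
\int_{z_h}^{z_3}w\,dz\ge4q^2.
\end{equation}

In Appendix B we deduce from (\ref{curv}) that
\begin{equation}\label{B}
V_*<1.07,\qquad\mbox{and}\qquad U<1.79\ \mbox{ if }\ V_*\ge0.73.
\end{equation}

\vspace{0.1in}\noindent
{\bf The sign of the flux.}

Suppose that $w_\infty\le0$. Since $H\to w_\infty$, Lemma 1 gives $H\le0$ everywhere. We draw two consequences.

First, at $z_3$ we have $N=1-U^2$. By (\ref{cx}) and (\ref{spiral}),
\[
v'(U^2-1)=w\Phi-\tfrac12\Phi'>2wv'|u'|.
\]
Also $|u'|\ge w(2-U)$ at $z_3$, by (\ref{Haxis}). With (\ref{wlow}), this gives $U^2-1>\frac{256}{9}V_*^3(2-U)$. In particular,
\begin{equation}\label{first}
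U>1.75\ \mbox{ if } V_*\ge\tfrac23,\qquad U>1.79\ \mbox{ if } V_*\ge0.73.
\end{equation}
Comparing with (\ref{B}), we see that $q\le V_*<0.73$.

Second, $E\rho$ is nonincreasing. Compare its values at $z_h$ and $z_3$, and use (\ref{Re}). Since $x(z_h)<2$, we get
\begin{equation}\label{second}
2-U\ge F(q):=e^{4q^2}\,\frac{1-\big(q+\sqrt{1+q^2}-1\big)^2}{\sqrt{1+q^2}}.
\end{equation}

If $q\le2/3$, then $(q+\sqrt{1+q^2}-1)^2\le1.7q^2<0.76$. We also have $-\log(1-y)\le1.9y$ on $[0,0.76]$. Thus
\[
\log F(q)\ge(4-3.23-0.5)q^2>0,
\]
which contradicts $U>1$.

If $2/3\le q<0.73$, the fraction in (\ref{second}) is at least its value at $0.73$, which exceeds $0.05$. Thus $F(q)>0.05\,e^{16/9}>0.29$. This contradicts $U>1.75$ from (\ref{first}). We conclude that $w_\infty>0$.

\vspace{0.1in}\noindent
{\bf Estimates for $Z$ and $w$.}

On $[0,z_h]$ we have $u\le\sqrt{1+V_*^2}$. After $z_h$ we have $u\le x\le x(z_h)$. So $u\le3$ everywhere, by (\ref{B}).

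On $[0,\min(1,z_2)]$ we have $E\ge1/3$, and (\ref{EZ}) gives $|Eu''|\le6V_*$. Hence $|u''|\le21$ there. Since $u'(z_2)=0$ and $0\le u\le3$, it follows that $u'(0)\le24$. Also $|v'|<1.5$ on $[0,z_3]$, by (\ref{curv}). Thus $|Z|\le|Z(0)|\le25$.

Let $z_4<z_2$ be the first point where $u\ge1/2$. The $v$-equation can be written as
\[
v''=1-u^2+\int_0^zwv''\,d\zeta.
\]
So $v''\ge3/4$ on $[0,z_4)$. It follows that $z_4\le4$ and that $0\le w\le9$ on $[0,z_4]$. For $z\ge z_4$ we have
\[
G\le G(z_4)\le C,\qquad 0<w_\infty=m(\infty)\le m\le m(z_4)\le C.
\]
Hence $u\ge1/C$, and $w=um-u'/u$ is bounded. This finishes the proof of Theorem 1.

\section{Construction of a family of Batchelor flows}

{\bf Theorem 2.} {\it There are $L_0,C,\kappa>0$ such that, for every $L\ge L_0$ and $s\in[0,1]$, problem (\ref{ode})-(\ref{bc}) has a solution with $u>0$ on $(0,L]$, $c=\gamma^2$, $\gamma>0$, and
\[
|u-\gamma|+|v|+|w-w_c|\le Ce^{-\kappa\min(z,L-z)},\qquad w_c=w(L/2).
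\]
For each $s<1$ there is $\delta>0$ such that, for all large $L$,
\[
s+\delta\le\gamma\le1-\delta,\qquad \delta\le w_c\le C.
\]}

\noindent
{\bf Proof.} With the constants of Theorem 1, choose $\gamma_1<\min(\kappa_0,1/2)$ so that $C\gamma_1^{1/2}<\kappa_0$. By Theorem 1 and scaling, there is an $M\ge2$ such that $|w|+|Z|\le M-1$ for every layer with $\sigma\le1$ and $\gamma_1\le\gamma\le5/4$. Let $\Sigma_L$ be the set of solutions of (\ref{ode})-(\ref{bc}), over all $s\in[0,1]$, such that $u\ge0$, $c=\gamma^2$, and
\begin{equation}\label{box}
\gamma_1\le\gamma\le5/4,\qquad \max(|w|+|Z|)\le M.
\end{equation}
Lemma 2 applies uniformly to all of these solutions.

\vspace{0.1in}\noindent
{\bf The limit of large $L$.}

Take any sequence of solutions in $\Sigma_L$ with $L\to\infty$. By (\ref{core}), a subsequence converges near $z=0$ to a layer with rates $(s,\gamma)$. After reflection, it converges near $z=L$ to a layer with rates $(1,\gamma)$. Again by (\ref{core}), the two fluxes satisfy
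\[
f_0=\lim w_c=-f_1.
\]
By Theorem 1(a), either $s=\gamma=1$, or else $s<\gamma<1$ and $f_0>0$. We cannot have $\gamma=\gamma_1$, since then $f_0\le C\gamma_1^{1/2}<\kappa_0\le-f_1$. Moreover, $\limsup\max(|w|+|Z|)\le M-1$.

Hence all inequalities in (\ref{box}) are strict on $\Sigma_L$ when $L$ is large. The same argument gives the last assertion of the theorem. It remains to show that $\Sigma_L$ contains a solution for each $s$.

\vspace{0.1in}\noindent
{\bf The case $s=1$.}

We claim that the only solution in $\Sigma_L$ with $s=1$ is the rigid rotation $W\equiv i$. For any other solution, $EK$ is strictly increasing. Since $G(0)=G(L)$, we get $K(0)<0<K(L)$. At both walls $K=u'(1-\gamma^2)$, so $\gamma\neq1$.

If $\gamma<1$, then $u'(0)<0<u'(L)$, which contradicts (\ref{m}). If $1<\gamma\le5/4$, then $u'(0)>0>u'(L)$. After scaling to $c=1$, the wall rate is $1/\gamma>3/4$. So (\ref{Haxis}) gives $H>0$ at the left wall and $H<0$ at the right wall, which contradicts Lemma 1.

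The linearization at the rigid rotation is
\[
X''=2iX+c_1,\qquad X(0)=X(L)=0,\qquad {\rm Re}\int_0^LX\,dz=0,
\]
with $c_1$ real. With $\lambda=1+i$, the first two conditions give
\[
X=\frac{ic_1}{2}\Big(1-\frac{\cosh\lambda(z-L/2)}{\cosh(\lambda L/2)}\Big),\qquad
{\rm Re}\int_0^LX\,dz=c_1\,{\rm Im}\,\frac{\tanh(\lambda L/2)}{\lambda}.
\]
The last factor tends to $-1/2$. So the linearization has only the zero solution when $L$ is large.

\vspace{0.1in}\noindent
{\bf Continuation in $s$.}

Fix a large $L$. Solve (\ref{ode}) from $z=0$, and consider the map
\[
{\cal F}(v'(0),u'(0),c\,;s)=(v(L),w(L),u(L)-1).
\]
It is defined on a relatively open subset of $\mathbb R^3\times[0,1]$, and $\Sigma_L$ is a compact subset of its zero set. Each solution in $\Sigma_L$ has $u>0$ on $(0,L]$, and has $u'(0)>0$ if $s=0$. Since the inequalities (\ref{box}) are strict, $\Sigma_L$ is also relatively open in the zero set.

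Choose a bounded neighborhood of $\Sigma_L$ whose closure lies in the domain of ${\cal F}$ and contains no other zero. The Brouwer degree of ${\cal F}(\cdot\,;s)$ on the $s$-section of this neighborhood is independent of $s$. It equals $\pm1$ at $s=1$. So there is a zero for every $s\in[0,1]$, which proves Theorem 2.

\section{Construction of a family of Stewartson flows}

We now shoot from the disk at rest, as was done numerically in \cite{MCS}. The shooting argument inside the layer is in the spirit of \cite{Mc69}.

\vspace{0.2in}\noindent
{\bf Theorem 3.} {\it Let $s=0$. There are $C,\kappa>0$ such that, for all large $L$, problem (\ref{ode})-(\ref{bc}) has a solution with $u'(0)<0$ and
\[
|u|+\Big|v+\frac{a_0z}{L^2}\Big|+\Big|w-\frac{a_0z^2}{L^2}\Big|\le Ce^{-\kappa(L-z)}
\]
for some $a_0\in[1/C,C]$.}

\vspace{0.2in}\noindent
{\bf Proof.} We perturb the exact solution $W=-z$, $w=z^2$, $c=0$ by exponentially small amounts, and rescale at the end.

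\vspace{0.1in}\noindent
{\bf Part I. The outer region.}
\vspace{0.1in}

Let ${\cal E}=e^{z^3/3}$ and $\langle z\rangle=1+z$. Let $\varphi$ solve
\[
\varphi''=z^2\varphi'-2z\varphi,\qquad \varphi(0)=0,\quad\varphi'(0)=1.
\]
Then $\varphi=z\,{}_1F_1(-\frac13;\frac43;\frac{z^3}3)$. The classical formula ${}_1F_1(a;b;t)\sim\Gamma(b)e^tt^{a-b}/\Gamma(a)$ gives $\varphi\sim-I{\cal E}z^{-4}$ with $I>0$. Since $(\varphi''/{\cal E})'=-2\varphi/{\cal E}$ is integrable, we also have $\varphi''/{\cal E}\to-I$.

For large $R$ and $\alpha\in[0,\pi/2]$, put $\delta=R^8/{\cal E}(R)$. Solve (\ref{ode}) with
\[
W(0)=w(0)=0,\qquad Z(0)=-1-\frac{i\delta\sin\alpha}{I},\qquad c=\delta\cos\alpha.
\]
Write $X=W+z$ and $X''=\delta{\cal E}g$. The linearized problem has the solution $g_0=\cos\alpha-i\sin\alpha\,\varphi''/(I{\cal E})$. This function is bounded and tends to $e^{i\alpha}$.

Let $\vartheta=\delta{\cal E}\langle z\rangle^{-8}$. We use repeatedly that $\int_0^z{\cal E}\langle\zeta\rangle^{-j}d\zeta\le C{\cal E}\langle z\rangle^{-j-2}$. As long as $|g-g_0|\le1$ and $\vartheta$ is small, it gives
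\begin{equation}\label{outer}
\langle z\rangle^2|X'|+\langle z\rangle^4|X|+\langle z\rangle^6|w-z^2|\le C\delta{\cal E},\qquad |E{\cal E}-1|\le C\vartheta.
\end{equation}
Now integrate $(EX'')'=2iuE(X'-1)$ and subtract the linearized equation. By (\ref{outer}), the nonlinear terms contribute $O(\delta\vartheta)$. We obtain
\[
|g-g_0|(z)\le C\vartheta(z)+C\int_0^z\langle\zeta\rangle^{-4}\sup_{[0,\zeta]}|g-g_0|\,d\zeta.
\]
Since $\sup_{[0,z]}\vartheta\le C\vartheta(z)$, the Gronwall inequality gives $|g-g_0|\le C\vartheta$.

Put $z=R+y/R^2$. Then $\vartheta\to e^y$ as $R\to\infty$. So the estimates above hold for $y\le y_0$, where $y_0$ is a sufficiently negative constant. Every limit of $(W/R^4,w/R^2)$, as a function of $y$, solves (\ref{ode}) with $c=0$ and
\begin{equation}\label{unst}
W=e^{i\alpha+y}+O(e^{2y}),\qquad w=1+O(e^y)\qquad\mbox{as } y\to-\infty.
\end{equation}
The equilibrium $(W,Z,w)=(0,0,1)$ has a two-dimensional unstable manifold, with double eigenvalue $1$. Hence (\ref{unst}) determines a unique solution, which depends continuously on $\alpha$. The rescaled solutions converge to it in $C^2$ on compact subintervals of its interval of existence, locally uniformly in $\alpha$.

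\vspace{0.1in}\noindent
{\bf Part II. The layer at the rotating disk.}
\vspace{0.1in}

Consider the solution (\ref{unst}), with $E$ normalized by $Ee^y\to1$ at $-\infty$. It satisfies
\begin{equation}\label{wr}
(Eu')'=2Euv,\qquad E(v'u-vu')=-\int_{-\infty}^yEu|W|^2.
\end{equation}

Let $0<\alpha<\pi/2$. While $v$ and $w$ are positive, we have $w<1$, $\int v\le1/2$, $u>0$ and $Eu'\ge\sin\alpha$. The linear equation for $u$, together with (\ref{EZ}), excludes blowup during this time. If $v$ and $w$ stayed positive forever, (\ref{EZ}) would give $v''\to-\infty$, which is absurd. So there is a first point $y_*$ where $v$ or $w$ vanishes.

If $v(y_*)=0$, then $v'(y_*)<0$ by (\ref{wr}). Otherwise $w'(y_*)<0$. Thus $y_*$ and
\[
D=w(y_*)-v(y_*)
\]
depend continuously on $\alpha$. Note that $D=0$ exactly when both $v$ and $w$ vanish at $y_*$.

For $\alpha=0$ we have $u\equiv0$ and $Ev''=1$, so $w$ reaches zero while $v>0$. Hence $D<0$ for some small $\alpha_0>0$. For $\alpha=\pi/2$, (\ref{wr}) shows that $v<0$ near $-\infty$, where $w$ is close to $1$. Hence $D>0$ for some $\alpha_1\in(\alpha_0,\pi/2)$ close to $\pi/2$.

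\vspace{0.1in}\noindent
{\bf Part III. Matching.}
\vspace{0.1in}

Decrease $y_0$ so that $y_0<y_*$ for all $\alpha\in[\alpha_0,\alpha_1]$. For the solution in Part I, let $z_*$ be the first zero of $v$ or $w$ after $R+y_0/R^2$. By the transversality in Part II, $z_*$ exists and is continuous in $(R,\alpha)$ for large $R$. Moreover $R^2(z_*-R)\to y_*$, uniformly in $\alpha$. So the functions
\[
\tilde D=\frac{w(z_*)}{R^2}-\frac{v(z_*)}{R^4},\qquad \tilde L=z_*\sqrt{u(z_*)}
\]
are continuous. The first is negative at $\alpha_0$ and positive at $\alpha_1$. The second lies between $R^3/C$ and $CR^3$.

For every large $L$, the Poincar\'e-Miranda theorem on a rectangle $[R_0,R_1]\times[\alpha_0,\alpha_1]$ gives a point where $\tilde D=0$ and $\tilde L=L$. Scaling by $\lambda=\sqrt{u(z_*)}$ produces a solution of (\ref{ode})-(\ref{bc}) with $s=0$ and $u'(0)<0$.

Finally, $\lambda$ is comparable to $R^2$. For $j\le6$ and $0\le z\le R$,
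\[
R^j\langle z\rangle^{-j}\,{\cal E}(z)/{\cal E}(R)\le Ce^{-R^2(R-z)/4}.
\]
The stated bound, with $a_0=z_*^2/\lambda$, now follows from (\ref{outer}) for $y\le y_0$, and from the convergence in Part I for $y\ge y_0$. This proves Theorem 3.

\vspace{0.2in}\noindent
{\bf Remark 1.} With one disk at rest, Theorems 2 and 3 give two different flows at every large Reynolds number. Batchelor's flow turns with the rotating disk everywhere. Stewartson's flow turns the opposite way, exponentially slowly, next to the disk at rest. We do not address stability, uniqueness within either family, or flows of Stewartson type for $s\ne0$.

\vspace{0.2in}
\centerline{\bf \large Appendix A.}
\vspace{0.2in}

Here we prove that $\rho$ is convex on $\{u>0\}$. We have $\rho=((G-2)x-1)/u$ and $G-2=|W-i|^2/u$. Near $W=i$, the first derivatives of $x$ are bounded and the second are $O(|W-i|^{-1})$. So $\rho$ is $C^2$, and it is enough to consider $W\ne i$.

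Write $x=e^d$. The level sets of $d$ are circles, which we parametrize by
\[
v=\sinh d\,\sin\beta,\qquad u=\cosh d+\sinh d\,\cos\beta.
\]
Move along a straight line whose velocity at the given point is
\[
uP\,(\sin\beta,\cos\beta)+uQ\,(\cos\beta,-\sin\beta).
\]
Then $j:=\dot u/u=P\cos\beta-Q\sin\beta$. Differentiating $2u\cosh d=|W|^2+1$ twice gives
\[
\dot d=P,\qquad \ddot d=P^2\cos\beta+(\coth d+\cos\beta)Q^2-2jP.
\]
We have $\rho=f(d)/u$, where $f=x^2-2x$, $f'=2x(x-1)$ and $f''=2x(2x-1)$. Thus
\[
u\ddot\rho=f''P^2+f'\ddot d-2f'jP+2fj^2.
\]
With $S=x+(x-2)(1-\cos\beta)$, this becomes
\[
\frac{u\ddot\rho}{2x}=(1-\cos\beta)(S+1)P^2+2S\sin\beta\,PQ+\Big(\frac2{x+1}+(1+\cos\beta)(S-1)\Big)Q^2.
\]
We have $S+1\ge\min(x+1,3x-3)>0$, and the determinant of this quadratic form is
\[
\frac{3(x-1)}{x+1}(1-\cos\beta)^2.
\]
So the form is positive definite if $\cos\beta\ne1$, and nonnegative by continuity if $\cos\beta=1$.

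\vspace{0.2in}
\centerline{\bf \large Appendix B.}
\vspace{0.2in}

Here we prove (\ref{B}), in the notation of Section 4, Part II. On $[0,z_2)$ put
\[
t=u/u'\ge0,\qquad a=-u''/u'=2Vt-w\ge0.
\]
These functions satisfy
\begin{equation}\label{ta}
t'=1+ta,\qquad a'=2t(V'+Va).
\end{equation}

We first show that
\begin{equation}\label{Ubd}
U\le\sqrt{1+V_*^2}\,\Big(1+\frac1{t(z_1)a(z_1)}\Big).
\end{equation}
We have $a'(z_1)>0$. While $a'\ge0$, the function $u+u'/a$ is nonincreasing. If this lasts until $z_2$, then $U\le u(z_2)\le(u+u'/a)(z_1)$. Otherwise there is a first point in $(z_1,z_2)$ where $v'=Va$. Since $K<0$, the curve $W$ on $(z_1,z_3]$ is the graph of a concave function of $v$, and so lies below its tangent at that point. Hence $U\le u+Vu'/v'=u+u'/a$ there, and we reach the same bound. Since $u(z_1)^2<1+V_*^2$, (\ref{Ubd}) follows.

To estimate $t(z_1)$ and $a(z_1)$, we use $\xi=1+\eta\in[0,1]$ as the variable on $[0,z_1]$. Put
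\[
\Lambda=2V_*^2,\qquad \omega=\Lambda\big(2\xi^2-\tfrac23\xi^3\big),\qquad T=t/\ell,\qquad A=\ell a.
\]
From now on, primes denote $\xi$-derivatives. Since $dz\ge\ell\,d\xi$, (\ref{ta}) gives
\[
T'\ge1+TA,\qquad A'\ge T(\omega''+\omega'A),\qquad T(0)\ge0,\quad A(0)=0.
\]
This system is cooperative. So $(T,A)$ dominates the solution $(T_0,A_0)$ of the corresponding equalities with zero data, which is therefore finite on $[0,1]$. One checks that
\[
A_0=\omega'T_0-\omega,\qquad T_0'=1+T_0(\omega'T_0-\omega).
\]

Consider the polynomial
\[
\phi=\xi-\Lambda\Big(\frac{\xi^4}6-\frac{\xi^5}{15}\Big)-\Lambda^2\Big(\frac{\xi^7}{63}-\frac{23\xi^8}{2520}+\frac{\xi^9}{810}\Big).
\]
It satisfies
\[
\phi''-\omega\phi'+\omega'\phi=\Lambda^3\xi^8\Big(\frac{10}{63}-\frac{41}{270}\xi+\frac{541}{11340}\xi^2-\frac2{405}\xi^3\Big)\ge0
\]
on $[0,1]$. So $\phi/\phi'$ is a subsolution of the equation for $T_0$ as long as $\phi'>0$. Since $T_0$ is finite, $\phi'>0$ on all of $[0,1]$. In particular,
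\[
\phi'(1)=1-\frac\Lambda3-\frac{31}{630}\Lambda^2>0.
\]
This gives $\Lambda<2.26$, and hence $V_*<1.07$.

Also $\phi(1)=1-\frac{\Lambda}{10}-\frac{181}{22680}\Lambda^2$. Therefore
\[
T_0(1)\ge\tau(\Lambda):=\frac{1-\Lambda/10-0.008\Lambda^2}{1-\Lambda/3-0.049\Lambda^2},\qquad
t(z_1)a(z_1)\ge\Lambda\tau\Big(2\tau-\frac43\Big).
\]
The function $\tau$ is increasing on $[0,2.26]$, with $\tau(1.06)>1.49$ and $\tau(1.3)>1.76$.

Now let $V_*\ge0.73$, so that $\Lambda>1.06$. If $\Lambda\le1.3$, then $t(z_1)a(z_1)>2.6$, and (\ref{Ubd}) gives
\[
U<\sqrt{1.65}\,(1+1/2.6)<1.78.
\]
If $1.3\le\Lambda<2.26$, then $t(z_1)a(z_1)>5$, and
\[
U<1.2\sqrt{2.13}<1.76.
\]
This proves (\ref{B}).

\begin{thebibliography}{99}
\bibitem{Ba} G. K. Batchelor, Note on a class of solutions of the Navier-Stokes equations representing steady rotationally-symmetric flow, Quart. J. Mech. Appl. Math. 4 (1951), 29-41.
\bibitem{El} A. R. Elcrat, On the swirling flow between rotating coaxial disks, J. Differential Equations 18 (1975), 423-430.
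\bibitem{Har} P. Hartman, On the swirling flow problem, Indiana Univ. Math. J. 21 (1972).
\bibitem{Has} S. P. Hastings, On existence theorems for some problems from boundary layer theory, Arch. Rational Mech. Anal. 38 (1970).
\bibitem{HL} T. Y. Hou and C. Li, Dynamic stability of the three-dimensional axisymmetric Navier-Stokes equations with swirl, Comm. Pure Appl. Math. 61 (2008); arXiv:math/0608295.
\bibitem{HQW} T. Y. Hou, X. Qin and X. Wang, Exact blowup analysis for the weak-advection Hou-Li model, arXiv:2606.26658.
\bibitem{HW} T. Y. Hou and Y. Wang, Blowup analysis for a quasi-exact 1D model of 3D Euler and Navier-Stokes, arXiv:2306.04146.
\bibitem{Ka} T. von K\'arm\'an, \"Uber laminare und turbulente Reibung, Z. Angew. Math. Mech. 1 (1921), 233-252.
\bibitem{KP81} H.-O. Kreiss and S. V. Parter, On the swirling flow between rotating coaxial disks, asymptotic behaviour I, II, Proc. Roy. Soc. Edinburgh A 90 (1981).
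\bibitem{KP83} H.-O. Kreiss and S. V. Parter, On the swirling flow between rotating coaxial disks: existence and nonuniqueness, Comm. Pure Appl. Math. 36 (1983).
\bibitem{Mc69} J. B. McLeod, Von K\'arm\'an's swirling flow problem, Arch. Rational Mech. Anal. 33 (1969).
\bibitem{Mc71} J. B. McLeod, The existence of axially symmetric flow above a rotating disk, Proc. Roy. Soc. London A 324 (1971).
\bibitem{MP74} J. B. McLeod and S. V. Parter, On the flow between two counter-rotating infinite plane disks, Arch. Rational Mech. Anal. 54 (1974).
\bibitem{MP77} J. B. McLeod and S. V. Parter, The non-monotonicity of solutions in swirling flow, Proc. Roy. Soc. Edinburgh A 76 (1977).
\bibitem{MCS} G. L. Mellor, P. J. Chapple and V. K. Stokes, On the flow between a rotating and a stationary disk, J. Fluid Mech. 31 (1968).
\bibitem{Pa} S. V. Parter, On the swirling flow between rotating coaxial disks: a survey, Lecture Notes in Math. 942, Springer, 1982.
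\bibitem{St} K. Stewartson, On the flow between two rotating coaxial disks, Proc. Cambridge Philos. Soc. 49 (1953).
\bibitem{ZD} P. J. Zandbergen and D. Dijkstra, Von K\'arm\'an swirling flows, Annu. Rev. Fluid Mech. 19 (1987).
\end{thebibliography}

\end{document}
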